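\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\bm}{\mathscr{BM}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\nl}[2]{\|#2\|_{L^{#1}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A local proof of the limit $\alpha\to0$]{A local proof of the limit $\alpha\to0$ for the no-slip $\alpha$-Euler equations with vortex sheet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

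\begin{abstract}
Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes proved that solutions of the no-slip $\al$-Euler equations in the half-plane converge, along a subsequence $\al\to0$, to a weak solution of the Euler equations, provided the initial vorticity is a bounded measure of finite energy with non-negative singular part. We give a short proof of this theorem. The explicit computation and estimation of the boundary part of the velocity are replaced by a Biot-Savart identity on small discs, in which the boundary does not appear.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the theorem of Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite[Theorem 2]{BILN} on the vanishing $\al$ limit of no-slip $\al$-Euler flows in the half-plane with vortex sheet data. Under the no-slip condition, convergence had been obtained earlier in bounded domains, for $H^3$ velocities in \cite{LNTZ} and for $L^p$ vorticities, $p>1$, in \cite{BI}. Vortex sheets in the full plane were treated in \cite{BLT,Gotoda}, following Delort \cite{Delort}. The proof in \cite{BILN}, which is the only one we know for the half-plane, writes the velocity as a field given by the method of images plus a boundary corrector. The corrector is computed by a partial Fourier transform and is shown to be small in the interior through a series of kernel estimates. The Delort-Schochet argument is then adapted to the remaining field.

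We show that the corrector can be dispensed with. More precisely, cutting off the full-plane kernel at radius $r$ gives the identity
\begin{equation*}
u=k_{\al,r}\ast q+\rho_{\al,r}\ast u
\end{equation*}
between the velocity $u$ and the potential vorticity $q$, at all points farther than $r$ from the boundary. The function $\rho_{\al,r}$ is smooth and converges as $\al\to0$, so the energy bound alone makes the second term compact. The kernel $k_{\al,r}$ is odd and supported in a disc of radius $r$, so the first term contributes little to the nonlinearity when such discs carry little potential vorticity. A single cutoff thus removes both the boundary and the singularity of the kernel. We never have to take limits of product measures $q\otimes q$ or of the total variations $|q|$.

The ingredients are classical. Truncating a fundamental solution is the usual parametrix proof of interior regularity, see \cite[Section 4.4]{Hormander}. The symmetrization of the nonlinear term is due to Delort and Schochet \cite{Delort,Schochet}. That a sign condition and an energy bound prevent concentration is Delort's observation; we use it in the form given by Majda \cite{Majda}, and treat the $L^1$ part by equi-integrability as in \cite{VW}. Closest in spirit is the work of Constantin, Lopes Filho, Nussenzveig Lopes and Vicol \cite{CLNV}, who showed, using the Green's function of the domain, that interior control of the vorticity suffices in the no-slip vanishing viscosity limit. Our contribution is to notice that the parametrix is uniform in $\al$ and that this makes any analysis of the boundary layer unnecessary.

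The theorem is stated below. Section \ref{sect-prelim} contains notation and standard facts, and Section \ref{sect-local} the local identity. In Section \ref{sect-transport} we check that the potential vorticity is transported by a flow and does not concentrate. The theorem is proved in Section \ref{sect-limit}, and Section \ref{sect-comments} closes with two comments.

Let $\hp=\{x\in\R^2\ ;\ x_2>0\}$ and $\R_+=[0,\infty)$. In terms of the potential vorticity, the no-slip $\al$-Euler equations read
\begin{equation}\label{alE}
\partial_tq+\dive(uq)=0,\qquad q=\curl(u-\al\Delta u),\qquad \dive u=0,\qquad u\big|_{\partial\hp}=0.
\end{equation}
We write $\bm$ for the bounded Radon measures on $\hp$, with the total variation norm, and $\bm_+$ for the non-negative ones. The space $L^2_\sigma$ consists of the divergence free $L^2$ fields tangent to $\partial\hp$, and $\dot H^{-1}=\curl L^2=\curl L^2_\sigma$. Since $L^2_\sigma$ is the closure of $\nabla^\perp C^\infty_c(\hp)$, a field in $L^2_\sigma$ is determined by its curl. Given $q_0\in\bm\cap\dot H^{-1}$, let $v_0\in L^2_\sigma$ be the field with curl $q_0$. The initial velocity for \eqref{alE} is the divergence free solution $u_0\in H^1_0$ of $u_0-\al\Delta u_0+\nabla p=v_0$.

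\begin{definition}\label{def-al}
A global solution of the $\al$-Euler equations with initial data $q_0$ is a pair $u\in C^0_b(\R_+;H^1_w(\hp))\cap C^0(\R_+\times\hp)$, $q\in L^\infty(\R_+;\bm)$ which solves \eqref{alE} in the weak sense, with $u(0)=u_0$, and satisfies
\begin{equation*}
\nl2{u(t)}^2+\al\nl2{\nabla u(t)}^2\leq\nl2{u_0}^2+\al\nl2{\nabla u_0}^2,\qquad \|q\|_{L^\infty(\R_+;\bm)}\leq\|q_0\|_{\bm}.
\end{equation*}
\end{definition}

Here $H^1_w$ is $H^1$ with its weak topology. These are the properties of the solutions constructed in \cite[Theorem 1]{BILN}. Our argument applies to every such solution and uses no result from \cite{BILN}.

Let $K(x)=x^\perp/(2\pi|x|^2)$ and $K_\hp(x,y)=K(x-y)-K(x-\overline y)$, where $x^\perp=(-x_2,x_1)$ and $\overline y=(y_1,-y_2)$. For a test function $\varphi$ put
\begin{equation*}
H_\varphi(x,y)=\tfrac12\bigl[K_\hp(x,y)\cdot\nabla\varphi(x)+K_\hp(y,x)\cdot\nabla\varphi(y)\bigr].
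\end{equation*}
As in \cite{BILN}, a \emph{vortex sheet solution} of the Euler equations with initial vorticity $q_0$ is a field $v\in L^\infty(\R_+;L^2_\sigma)$, with $\om=\curl v\in L^\infty(\R_+;\bm)$, such that
\begin{equation}\label{weakE}
\int_0^\infty\!\!\int_\hp\partial_t\varphi\,d\om\,dt+\int_0^\infty\!\!\iint_{\hp\times\hp}H_\varphi\,d\om(x)\,d\om(y)\,dt+\int_\hp\varphi(0)\,dq_0=0
\end{equation}
for all $\varphi\in C^\infty_c(\R_+\times\hp)$. Measures in $\dot H^{-1}$ have no atoms, so the values of $H_\varphi$ on the diagonal do not matter. We fix them by setting $K(0)=0$.

\begin{theorem}[Convergence]\label{theo}
Let $q_0\in(\bm_++L^1)\cap\dot H^{-1}$ and, for each $\al>0$, let $u_\al,q_\al$ be a global solution of the $\al$-Euler equations with initial data $q_0$. Then every sequence $\al\to0$ has a subsequence along which
\begin{equation*}
u_\al\rightharpoonup v\ \text{ weak-$\ast$ in }L^\infty(\R_+;L^2),\qquad q_\al\rightharpoonup\om=\curl v\ \text{ weak-$\ast$ in }L^\infty(\R_+;\bm),
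\end{equation*}
where $v$ is a vortex sheet solution of the Euler equations with initial vorticity $q_0$.
\end{theorem}

\section{Notation and preliminary facts}\label{sect-prelim}

We write $\hp^r=\{x_2>r\}$, and $B(x,r)$ for an open disc. In convolutions, functions and measures on $\hp$ are extended by zero. We fix a radial function $\chi\in C^\infty_c(B(0,1);[0,1])$ equal to $1$ on $B(0,1/2)$, and set $\chi_r=\chi(\cdot/r)$.

Let $u,q$ be as in Definition \ref{def-al}. Multiplying the equation for $u_0$ by $u_0$ shows that the initial energy is at most $\nl2{v_0}^2$. The weak continuity of $u$ makes $q$ continuous in time as a distribution. Hence, for \emph{every} $t\geq0$,
\begin{equation}\label{bounds}
\nl2{u(t)}\leq E\equiv\nl2{v_0},\qquad \|q(t)\|_{\bm}\leq M\equiv\|q_0\|_{\bm},
\end{equation}
and $q$ is weak-$\ast$ continuous with values in $\bm$. The equation for $q$ therefore gives
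\begin{equation}\label{weakal}
\int_\hp\varphi(T)\,dq(T)-\int_\hp\varphi(0)\,dq_0=\int_0^T\!\!\int_\hp(\partial_t\varphi+u\cdot\nabla\varphi)\,dq\,dt
\end{equation}
for all $T>0$ and $\varphi\in C^1_c([0,T]\times\hp)$.

The fundamental solution of $\I-\al\Delta$ in $\R^2$ is $G_\al=\int_0^\infty e^{-s}\Gamma_{\al s}\,ds$, where $\Gamma_\tau$ is the heat kernel. The velocity induced by $\Gamma_\tau$ is the Oseen vortex $(1-e^{-|x|^2/4\tau})K(x)$. So $K_\al\equiv K\ast G_\al$ satisfies
\begin{equation}\label{Kal}
\curl(\I-\al\Delta)K_\al=\delta,\qquad K_\al=m_\al K,\qquad m_\al(x)=\int_0^\infty e^{-s}\bigl(1-e^{-|x|^2/4\al s}\bigr)\,ds.
\end{equation}
The function $m_\al$ is radial and $0\leq m_\al\leq1$. From $1-e^{-a}\leq a^{3/4}$ we get $m_\al(x)\leq C_\al|x|^{3/2}$, so $K_\al$ is continuous on $\R^2$. By scaling, $|\nabla^ne^{-|x|^2/4\tau}|\leq C_n\tau|x|^{-n-2}$, whence
\begin{equation}\label{mal}
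|\nabla^n(1-m_\al)(x)|\leq C_n\,\al\,|x|^{-n-2},\qquad n\geq0.
\end{equation}
For $\al=0$ we set $m_0=1$ and $K_0=K$.

The ordinary Biot-Savart law will serve only to put the limit equation in the form \eqref{weakE}.

\begin{lemma}\label{lem-BS}
If $v\in L^2_\sigma$ and $\om=\curl v\in\bm$, then $v(x)=\int_\hp K_\hp(x,y)\,d\om(y)$ a.e.
\end{lemma}

\begin{proof}
For $F\in C^\infty_c(\hp)^2$ let $\phi(y)=-\int K_\hp(x,y)\cdot F(x)\,dx$ be the Dirichlet potential of $\curl F$. It is smooth on $\overline\hp$ and zero on $\partial\hp$, with $\phi=O(|y|^{-1})$ and $\nabla\phi=O(|y|^{-2})$. Thus $\phi$ is a uniform limit of test functions whose gradients converge in $L^2$. The field $F-\nabla^\perp\phi$ is curl free, hence orthogonal to $v$. Therefore $\int v\cdot F=\int v\cdot\nabla^\perp\phi=-\int\phi\,d\om$, and we conclude by Fubini's theorem.
\end{proof}

Two textbook results will be used in Section \ref{sect-transport}, both with $\al$ fixed.
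\begin{itemize}
\item[(A)] For $g\in H^{-2}(\hp)$ the equation $\theta+\Delta^2\theta=g$ has a unique solution $\theta\in H^2_0(\hp)$, and $\|\theta\|_{H^2}\leq C\|g\|_{H^{-2}}$. If $g\in L^2$, then $\|\theta\|_{H^4}\leq C\nl2g$. This is the Lax-Milgram lemma together with $L^2$ elliptic regularity, see \cite[Sections 8 and 9]{Agmon}.
\item[(B)] Let $u$ be a bounded, continuous, divergence free field on $\R_+\times\R^2$ which is log-Lipschitz in $x$, uniformly in $t$. Then $u$ has a unique flow $X_t$. It consists of area preserving homeomorphisms, and $X_t$, $X_t^{-1}$ are H\"older continuous, uniformly for bounded $t$. See \cite[Chapter 5]{Chemin} or \cite[Chapter 8]{MB}.
\end{itemize}

\section{Finding velocity from potential vorticity: a local formula}\label{sect-local}

No boundary condition is used in this section. For $\al\geq0$ and $r>0$ define
\begin{equation*}
k_{\al,r}=\chi_rK_\al,\qquad \rho_{\al,r}=\curl(\I-\al\Delta)\bigl[(1-\chi_r)K_\al\bigr].
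\end{equation*}
By \eqref{Kal},
\begin{equation}\label{parametrix}
\curl(\I-\al\Delta)k_{\al,r}=\delta-\rho_{\al,r}.
\end{equation}
The function $\rho_{\al,r}$ is smooth because $1-\chi_r$ vanishes near the origin. By \eqref{parametrix} it is supported in $B(0,r)$ and has integral one. By \eqref{mal}, for fixed $r$,
\begin{equation}\label{rholim}
\rho_{\al,r}\to\rho_r\equiv\rho_{0,r}\quad\text{uniformly, hence in $L^2$, as }\al\to0.
\end{equation}
Note that $\rho_r=r^{-2}\rho_1(\cdot/r)$ is an ordinary radial mollifier.

\begin{proposition}\label{prop-local}
Let $\al\geq0$, let $u\in L^2(\hp)$ be divergence free, and suppose that $q=\curl(u-\al\Delta u)\in\bm$. Then
\begin{equation}\label{local}
u=k_{\al,r}\ast q+\rho_{\al,r}\ast u\qquad\text{a.e. in }\hp^r.
\end{equation}
If moreover $\al>0$ and $u$ is continuous, then for $\varphi\in C^\infty_c(\hp^\ep)$ and $0<r\leq\ep$ we have
\begin{equation}\label{key}
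\Bigl|\int_\hp(u-\rho_{\al,r}\ast u)\cdot\nabla\varphi\,dq\Bigr|\leq\nl\infty{\nabla^2\varphi}\,\|q\|_{\bm}\sup_{x\in\hp^\ep}|q|(B(x,r)).
\end{equation}
\end{proposition}

\begin{proof}
Since $\chi_rm_\al$ is radial, $k_{\al,r}=\nabla^\perp h$ for a radial integrable function $h$ supported in $B(0,r)$. The convolution of $h$ with a distribution on $\hp$ is well defined on $\hp^r$, and derivatives may be moved from one factor to the other. As $\dive u=0$, we have $\nabla^\perp q=\Delta(\I-\al\Delta)u$. Thus, in $\hp^r$,
\begin{equation*}
k_{\al,r}\ast q=h\ast\nabla^\perp q=\bigl[\Delta(\I-\al\Delta)h\bigr]\ast u=(\delta-\rho_{\al,r})\ast u,
\end{equation*}
by \eqref{parametrix} and $\Delta h=\curl k_{\al,r}$. This is \eqref{local}.

Under the additional hypotheses $k_{\al,r}$ is continuous, so both sides of \eqref{local} are continuous and agree everywhere in $\hp^r$. Because $k_{\al,r}$ is odd, the integral in \eqref{key} equals
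\begin{equation*}
\frac12\iint_{\hp\times\hp}k_{\al,r}(x-y)\cdot\bigl[\nabla\varphi(x)-\nabla\varphi(y)\bigr]\,dq(x)\,dq(y).
\end{equation*}
The integrand is bounded by $\nl\infty{\nabla^2\varphi}$, since $|k_{\al,r}|\leq|K|$. It vanishes unless $|x-y|<r$ and one of $x,y$ lies in $\hp^\ep$. This gives \eqref{key}.
\end{proof}

\section{Potential vorticity estimates}\label{sect-transport}

We now show that the right-hand side of \eqref{key} is small. As in \cite{BILN}, we use that, for fixed $\al$, the measure $q$ is carried by an area preserving flow. There this fact is quoted from \cite{DL}. The flows of \cite{DL} are defined only almost everywhere, whereas $q_0$ may be singular, so we include a proof. Its second half is a version of the known uniqueness of measure solutions for log-Lipschitz fields \cite{BC,AB}, proved with the commutator of \cite{DL}.

\begin{lemma}\label{lem-flow}
Let $\al>0$ and let $u,q$ be as in Definition \ref{def-al}. Then, for each $t\geq0$, $q(t)$ is the image of $q_0$ under an area preserving homeomorphism $X_t$ of $\hp$.
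\end{lemma}

\begin{proof}
Here constants may depend on $\al$, $M$ and $\sup_t\|u(t)\|_{H^1}$. We first check that $u$, extended by zero, satisfies the hypotheses of (B). Fix $t$ and write $u=\nabla^\perp\psi$, where $\psi\in H^2_{loc}(\R^2)$ vanishes outside $\hp$. Then $\al\Delta^2\psi=\Delta\psi-q$ in $\hp$. Given $z\in\hp$, let $c=0$ if $z_2\leq2$, and let $c$ be the mean of $\psi$ on $B(z,3)$ otherwise. In both cases $\|\psi-c\|_{H^2(B(z,3))}\leq C$ by Poincar\'e's inequality. With $\eta=\chi_2(\cdot-z)$, the function $\theta=\eta(\psi-c)$ belongs to $H^2_0(\hp)$ and solves
\begin{equation*}
\theta+\Delta^2\theta=g\equiv\theta+[\Delta^2,\eta](\psi-c)+\al^{-1}\eta(\Delta\psi-q)\qquad\text{in }\hp.
\end{equation*}
The commutator has order three, so $g$ is bounded in $H^{-1}(\R^2)+\bm(\R^2)$. For $j\geq0$ let $g_j$ be the part of $g$ with frequencies $2^j\leq1+|\xi|<2^{j+1}$. A bounded measure has a bounded Fourier transform, so Plancherel's theorem gives $\nl2{g_j}\leq C2^j$ and $\|g_j\|_{H^{-2}}\leq C2^{-j}$. By (A), $\theta=\sum\theta_j$ with $\|\theta_j\|_{H^4}\leq C2^j$ and $\|\theta_j\|_{H^2}\leq C2^{-j}$. The Agmon, Sobolev and interpolation inequalities give
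\begin{equation*}
\nl\infty{\nabla^2\theta_j}\leq C\|\theta_j\|_{H^2}^{1/2}\|\theta_j\|_{H^4}^{1/2}\leq C,\qquad \nl\infty{\nabla\theta_j}\leq C\|\theta_j\|_{H^{5/2}}\leq C2^{-j/2}.
\end{equation*}
Since $u=\nabla^\perp\theta$ on $B(z,1)$, we find that $|u(z)|\leq C$ and, for $y\in\hp$ with $|y-z|\leq1/2$,
\begin{equation*}
|u(y)-u(z)|\leq C\sum_{j\geq0}\min\bigl(|y-z|,2^{-j/2}\bigr)\leq C|y-z|\log\frac1{|y-z|}.
\end{equation*}
As $u$ vanishes on $\partial\hp$, (B) applies to its extension. The flow $X_t$ fixes every point outside $\hp$, so it maps $\hp$ onto $\hp$.

Now fix $T>0$ and $\varphi\in C^\infty_c(\hp)$, and set $\phi(t)=\varphi\circ X_T\circ X_t^{-1}$. This function is continuous and compactly supported in $[0,T]\times\hp$, it is H\"older continuous in $x$ with some exponent $\gamma>0$, and it solves $\partial_t\phi+\dive(u\phi)=0$. Using $\dive u=0$ we obtain
\begin{equation*}
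(\partial_t+u\cdot\nabla)(\rho_r\ast\phi)(x)=\int\nabla\rho_r(x-y)\cdot[u(x)-u(y)]\,[\phi(y)-\phi(x)]\,dy=O(r^\gamma|\log r|),
\end{equation*}
uniformly in $t$ and $x$. Taking $\rho_r\ast\phi$ as a test function in \eqref{weakal} and letting $r\to0$ yields $\int\varphi\,dq(T)=\int\varphi\circ X_T\,dq_0$.
\end{proof}

The next lemma is the only place where the sign condition enters.

\begin{lemma}\label{lem-conc}
Under the hypotheses of Theorem \ref{theo} we have, for all $t\geq0$ and $\ep>0$,
\begin{equation*}
\lim_{r\to0}\ \limsup_{\al\to0}\ \sup_{x\in\hp^\ep}|q_\al(t)|(B(x,r))=0.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $f\in L^1$ with $q_0-f\geq0$. By Lemma \ref{lem-flow}, $q_\al-f_\al\geq0$ at time $t$, where $f_\al=f\circ X_t^{-1}$ is a rearrangement of $f$. Hence $|q_\al|\leq q_\al+2|f_\al|$.

Let $0<\sigma<\ep$ and $\zeta=\frac1n\sum_{j=1}^n\chi_{2^{-j}\sigma}$. The gradients of the summands have disjoint supports and equal $L^2$ norms, so we can fix $n$ such that $\nl2{\nabla\zeta}\leq\sigma$. The function $\zeta$ takes values in $[0,1]$, is supported in $B(0,\sigma)$, and equals $1$ on $B(0,r)$ for small $r$. For such $r$ and all $x\in\hp^\ep$,
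\begin{align*}
|q_\al|(B(x,r))&\leq\int\zeta(\cdot-x)\,dq_\al+2\int_{B(x,\sigma)}|f_\al|\\
&=-\int u_\al\cdot(\I-\al\Delta)\nabla^\perp\zeta(\cdot-x)+2\int_{B(x,\sigma)}|f_\al|\\
&\leq E\sigma+\al E\nl2{\nabla\Delta\zeta}+2\sup_{|A|\leq\pi\sigma^2}\int_A|f|.
\end{align*}
Let $\al\to0$, then $r\to0$, and finally $\sigma\to0$.
\end{proof}

\section{Passing to the limit}\label{sect-limit}

\begin{proof}[Proof of Theorem \ref{theo}]
For $\varphi\in C^\infty_c(\hp^\ep)$ denote the nonlinear term by
\begin{equation*}
N_\al(t,\varphi)=\int_\hp u_\al(t)\cdot\nabla\varphi\,dq_\al(t).
\end{equation*}
From \eqref{bounds}, and \eqref{key} with $r=\ep$, we get
\begin{equation}\label{Nbound}
|N_\al(t,\varphi)|\leq M^2\nl\infty{\nabla^2\varphi}+ME\nl2{\rho_{\al,\ep}}\nl\infty{\nabla\varphi}.
\end{equation}
By \eqref{rholim}, the right-hand side stays bounded as $\al\to0$.

We first extract the subsequence. By \eqref{weakal} and \eqref{Nbound}, the functions $t\mapsto\int\varphi\,dq_\al(t)$ are equi-Lipschitz. Apply Ascoli's theorem and a diagonal argument to a countable set of test functions dense in $C_0(\hp)$. In view of \eqref{bounds}, we obtain a subsequence along which $q_\al(t)\rightharpoonup\om(t)$ weak-$\ast$ in $\bm$ for every $t\geq0$. Since $\al\Delta u_\al(t)\to0$ in distributions, every weak $L^2$ cluster point of $u_\al(t)$ is a field in $L^2_\sigma$ with curl $\om(t)$. There is only one such field $v(t)$, so $u_\al(t)\rightharpoonup v(t)$ in $L^2$ for every $t$. The two weak-$\ast$ convergences in the statement follow by dominated convergence.

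It is now enough to prove that, for each fixed $t$ and $\varphi\in C^\infty_c(\hp^\ep)$,
\begin{equation}\label{goal}
N_\al(t,\varphi)\to J\equiv\iint_{\hp\times\hp}H_\varphi\,d\om(x)\,d\om(y),\qquad\text{where }\om=\om(t).
\end{equation}
Indeed, \eqref{weakal} then tends to \eqref{weakE} by \eqref{bounds}, \eqref{Nbound} and dominated convergence. From here on we drop $t$.

Fix $0<r\leq\ep$. The functions $\rho_r\ast u_\al$ are equi-Lipschitz and converge pointwise to $\rho_r\ast v$, while $|(\rho_{\al,r}-\rho_r)\ast u_\al|\leq E\nl2{\rho_{\al,r}-\rho_r}\to0$. So $\rho_{\al,r}\ast u_\al\to\rho_r\ast v$ uniformly on $\supp\varphi$, and
\begin{equation*}
\int_\hp(\rho_{\al,r}\ast u_\al)\cdot\nabla\varphi\,dq_\al\to J_r\equiv\int_\hp(\rho_r\ast v)\cdot\nabla\varphi\,d\om.
\end{equation*}
Together with \eqref{key} and Lemma \ref{lem-conc}, this gives
\begin{equation}\label{double}
\lim_{r\to0}\ \limsup_{\al\to0}\,|N_\al(\varphi)-J_r|=0.
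\end{equation}

It remains to see that $J_r\to J$. By Lemma \ref{lem-BS}, and \eqref{local} with $\al=0$,
\begin{equation*}
\rho_r\ast v(x)=\int_\hp\bigl[K_\hp(x,y)-k_{0,r}(x-y)\bigr]\,d\om(y)
\end{equation*}
for almost every $x\in\hp^r$. The kernel in brackets is bounded and continuous on $\hp^r\times\hp$, so the equality holds for every $x\in\hp^r$. Inserting it in $J_r$ and symmetrizing, we find
\begin{equation*}
J_r=\iint_{\hp\times\hp}\Bigl(H_\varphi(x,y)-\tfrac12k_{0,r}(x-y)\cdot\bigl[\nabla\varphi(x)-\nabla\varphi(y)\bigr]\Bigr)\,d\om(x)\,d\om(y).
\end{equation*}
The second term of the integrand is bounded by $\nl\infty{\nabla^2\varphi}$ and tends to zero at every point as $r\to0$. Hence $J_r\to J$, and \eqref{goal} follows from \eqref{double}.
\end{proof}

\begin{remark}\label{rem-vel}
The field $v$ also satisfies the weak velocity formulation. To see this, compute $\lim J_r$ in another way. Let $v_r=\rho_r\ast v$, $\Phi=\nabla^\perp\varphi$ and $J_r'=\int(\rho_r\ast\om)\,v\cdot\nabla\varphi\,dx$. Friedrichs' lemma states that $a(\rho_r\ast w)-\rho_r\ast(aw)\to0$ in $H^1$ whenever $a\in C^\infty_c$ and $w\in L^2$. Since $\om\in\dot H^{-1}$, it gives $J_r-J_r'\to0$. Polarizing the identity $(\curl w)w^\perp=\dive(w\otimes w)-\frac12\nabla|w|^2$, valid for divergence free $w$, we get
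\begin{equation*}
J_r+J_r'=-\int_\hp(v\otimes v_r+v_r\otimes v):\nabla\Phi.
\end{equation*}
Thus $J_r\to-\int v\otimes v:\nabla\Phi$, and \eqref{weakE} becomes
\begin{equation*}
\int_0^\infty\!\!\int_\hp\bigl(v\cdot\partial_t\Phi+v\otimes v:\nabla\Phi\bigr)\,dx\,dt+\int_\hp v_0\cdot\Phi(0)\,dx=0.
\end{equation*}
\end{remark}

\section{Comments and conclusions}\label{sect-comments}

First, the treatment of the nonlinear term does not depend on the domain. Let $\Omega\subset\R^2$ be any open set. Suppose that $u_\al$ are continuous divergence free fields converging weakly to $v$ in $L^2(\Omega)$, and that the measures $q_\al=\curl(u_\al-\al\Delta u_\al)$ are uniformly bounded and have equi-integrable negative parts. Replace $\hp^r$ by the set of points of $\Omega$ farther than $r$ from $\partial\Omega$. The proofs of Proposition \ref{prop-local}, Lemma \ref{lem-conc}, \eqref{double} and Remark \ref{rem-vel} then give
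\begin{equation*}
\int_\Omega u_\al\cdot\nabla\varphi\,dq_\al\to-\int_\Omega v\otimes v:\nabla\nabla^\perp\varphi\,dx\qquad\text{for all }\varphi\in C^\infty_c(\Omega).
\end{equation*}
This is the weak continuity needed for the bounded domain problem raised at the end of \cite{BILN}. We have not discussed the construction of the solutions, for fixed $\al$, in that setting.

Second, our proof is shorter because it says nothing about the boundary layer. It does not recover the pointwise bound $CM\al^{1/4}x_2^{-3/2}$ on the corrector, which is an intermediate result of \cite{BILN}. As in that paper, the test functions are supported away from $\partial\hp$, and we do not address whether \eqref{weakE} holds for test functions which merely vanish there.

\end{document}
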